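\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\ve}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MAL}{M_{\mathrm{AL}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The Ablowitz-Ladik hierarchy, a generalized Frobenius manifold\\ and the Laguerre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Wang and Zhang that the topological deformation of the Principal Hierarchy of a certain generalized Frobenius manifold contains the Ablowitz-Ladik hierarchy. The Virasoro constraints identify one tau function with the partition function of the Laguerre ensemble. Two elementary identities for orthogonal polynomials then give all the Lax equations, for every tau function.
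\end{abstract}

\section{Introduction}

Ablowitz and Ladik \cite{AL} found the integrable discretization
\[
i\dot r_j=r_{j+1}-2r_j+r_{j-1}\pm|r_j|^2(r_{j+1}+r_{j-1})
\]
of the nonlinear Schr\"odinger equation. Its commuting flows make up the Ablowitz-Ladik (AL) hierarchy. After an interpolation of the lattice and a change of unknowns \cite{Suris}, they become equations for two functions $P(x)$, $Q(x)$. Put $\Lambda=e^{\ve\p_x}$ and
\[
L=(1-Q\Lambda^{-1})^{-1}(\Lambda-P),\qquad M=(\Lambda-P)^{-1}(1-Q\Lambda^{-1}),
\]
with $L$ expanded in decreasing and $M$ in increasing powers of $\Lambda$. The positive and negative flows are
\begin{equation}\label{lax}
\frac{\p L}{\p t_k}=\frac{1}{\ve(k+1)!}\bigl[(L^{k+1})_+,L\bigr],\qquad
\frac{\p L}{\p\hat t_k}=\frac{(-1)^kk!}{\ve}\bigl[(M^{k+1})_-,L\bigr],\qquad k\ge0,
\end{equation}
where $(\ )_+$ keeps the nonnegative and $(\ )_-$ the negative powers of $\Lambda$.

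Brini \cite{Brini} conjectured that this hierarchy governs the equivariant Gromov-Witten theory of the resolved conifold with anti-diagonal action. Together with Carlet and Rossi \cite{BCR}, he related its dispersionless limit to the generalized Frobenius manifold $\MAL$ defined by
\[
F=\frac12(v^1)^2v^2+v^1e^{v^2}+\frac12(v^1)^2\log v^1,\qquad \eta=2\,dv^1dv^2,
\]
whose unity is not flat. Liu, Qu and Zhang \cite{LQZ} extended the construction of Dubrovin and Zhang \cite{DZ} to such manifolds. They defined a Principal Hierarchy, with times $t^{1,k}$, $t^{2,k}$ ($k\ge0$) and $t^{0,k}$ ($k\in\mathbb Z$), and its topological deformation, which is characterized by the linearity of the action of the Virasoro symmetries on the tau function. They conjectured a relation between this deformation of the Principal Hierarchy of $\MAL$ and the AL hierarchy. Liu, Wang and Zhang \cite{LWZ} established it in the following form.

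\begin{main}
For any tau function $\tau$ of the topological deformation of the Principal Hierarchy of $\MAL$, define $P$ and $Q$ by
\begin{equation}\label{PQ}
Q-P=\ve(\Lambda-1)\frac{\p\log\tau}{\p t^{2,0}},\qquad
\log Q-\log P=(1-\Lambda^{-1})(\Lambda-1)\log\tau .
\end{equation}
Then the equations \eqref{lax} hold with $t_k=t^{2,k}$ and $\hat t_k=t^{0,-k-1}$.
\end{main}

The proof in \cite{LWZ} starts from the AL hierarchy. It adds logarithmic flows, constructs a tau structure and a super tau-cover, obtains the Virasoro symmetries from variational bihamiltonian cohomology, and concludes by the quasi-triviality theorem. Another connection is provided by the Legendre transformation of \cite{LQZ2}. It relates the topological deformation for $\MAL$ to the one for $\mathbb P^1$, which is the extended Toda hierarchy by \cite{DZ04}.

Our proof uses none of these results, and no Hamiltonian structure. It has three steps.
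\begin{enumerate}
\item The Virasoro constraints identify one particular tau function with the partition function of the Laguerre ensemble. The jets of this solution are generic, so a differential identity that holds for it holds for all solutions.
\item Orthogonality gives two identities for this partition function, which depend on spectral parameters $\la,\mu$ near $\infty$. At each order in $\ve$ they continue analytically to $\la=0$ and $\mu=0$, where the shift $\Lambda$ and the negative flows appear.
\item The continued identities are the linear problem of the AL hierarchy.
\end{enumerate}
From the theory of Frobenius manifolds we need only the definition of the topological deformation and the general form of its coefficients.

The closest earlier work is that of Yang and Zhou \cite{YZ} and of Yang \cite{Yang}. The first paper shows that the Laguerre partition function is a Toda tau function and computes it from the loop equation of $\mathbb P^1$. The second derives a loop equation from the Virasoro constraints of the Gaussian ensemble, using the fact that the couplings parametrize the jets; compare also \cite{DZ,ACKM}. Both papers rely on the known identification of the hierarchy for $\mathbb P^1$. We borrow their comparison with a matrix model and use it in the opposite direction, to identify the hierarchy. The Virasoro constraints of the Laguerre ensemble \cite{HH,AvM}, the uniqueness of their solution \cite{KZ}, and the link between orthogonal polynomials and the relativistic Toda lattice \cite{KMZ} are known. So is the passage from Fay-type identities to linear problems \cite{Teo,Tak}. We include the short proofs of what we need.

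Section~2 recalls the definitions and sums the flows into one generating derivation. Sections~3, 4 and~5 carry out the three steps. At the end of Section~5 we also recover the statement of \cite{LWZ} on the logarithmic flows. Section~6 contains concluding remarks.

\section{The Principal Hierarchy of $\MAL$ and its topological deformation}

Write $a=v^1$ and $b=e^{v^2}$. The multiplication on $\MAL$ is
\begin{equation}\label{mult}
\p_{v^1}\cdot\p_{v^1}=\p_{v^1}+a^{-1}\p_{v^2},\qquad
\p_{v^1}\cdot\p_{v^2}=b\,\p_{v^1}+\p_{v^2},\qquad
\p_{v^2}\cdot\p_{v^2}=ab\,\p_{v^1}+b\,\p_{v^2}.
\end{equation}
The Euler vector field is $a\p_a+b\p_b$, and the unity is $e=\nabla\varphi$ with $\varphi=-\log(1-a/b)$. The canonical coordinates are $u_\pm=(\sqrt b\pm\sqrt a)^2$, and we put $\p_\pm=\p/\p u_\pm$.

We work over the domain $U=\{0<a<b\}$. Let $\cA$ be the ring of polynomials in the jets $u_\pm^{(r)}=\p_x^ru_\pm$ ($r\ge1$) and in $1/u_{\pm,x}$, with coefficients analytic on $U$. Let $\cA_d$ be its part of differential degree $d$, and put $\cB=\cA[[\ve]]$. The following four items summarize the construction of \cite{LQZ,LQWZ} for $\MAL$.

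\medskip\noindent\textbf{(a) The flows.}
Let $I,J$ run over the indices $(1,k)$, $(2,k)$ with $k\ge0$ and $(0,k)$ with $k\in\mathbb Z$, and put $\p_I=\p/\p t^I$. The Principal Hierarchy consists of the commuting flows $\p_Iv=\nabla\theta_I\cdot v_x$, where
\begin{equation}\label{rec}
\theta_{1,0}=v^2,\quad \theta_{2,0}=v^1,\quad\theta_{0,0}=\varphi,\qquad
\nabla_X\nabla\theta_{i,k+1}=X\cdot\nabla\theta_{i,k}
\end{equation}
for all vector fields $X$. In particular $t^{0,0}=x$. For $k\ge1$, the functions $\theta_{2,k}$ and $\theta_{0,-k}$ are homogeneous in $(a,b)$ of degrees $k+1$ and $-k$. This determines them, because the recursion leaves only an affine function of $v$ free in the first case and a constant in the second. We use the notation
\[
n=t^{1,0},\qquad T_k=\frac{t^{2,k-1}}{k!},\qquad T_{-k}=(-1)^{k-1}(k-1)!\,t^{0,-k}\quad(k\ge1),\qquad \p_k=\frac{\p}{\p T_k}\quad(k\ne0).
\]

\medskip\noindent\textbf{(b) The tau cover.}
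The two-point functions $\Omega_{I,J}(v)=\Omega_{J,I}(v)$ satisfy $\nabla\Omega_{I,J}=\nabla\theta_I\cdot\nabla\theta_J$ and $\Omega_{0,0;I}=\theta_I$. The function $\Omega_{2,j;2,k}$ is homogeneous of degree $j+k+2$. Since $\eta=\sum_\pm\p_\pm\varphi\,du_\pm^2$, in canonical coordinates we have
\begin{equation}\label{can}
\p_Iu_\pm=\frac{\p_\pm\theta_I}{\p_\pm\varphi}\,u_{\pm,x},\qquad
\p_\pm\Omega_{I,J}=\frac{\p_\pm\theta_I\,\p_\pm\theta_J}{\p_\pm\varphi}.
\end{equation}
The tau cover adds variables $f$, $f_I$ with $\p_If=f_I$ and $\p_Jf_I=\Omega_{I,J}$. Unless a solution is specified, the times, the jets, $f$ and the $f_I$ are independent variables. An identity between them holds for all solutions at once.

\medskip\noindent\textbf{(c) The Virasoro symmetries.}
The Virasoro operators $\cL_m$, $m\ge-1$, are second order linear differential operators in the times; they are written out in \cite[Sect.~2]{LWZ}. We need them only for $m\ge0$ and on the subspace $\Sigma$ where all times vanish except $x$, $n$ and the $T_k$ with $k\ge1$. There they are
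\begin{equation}\label{vir}
\begin{aligned}
\cL_0&=\sum_{k\ge1}kT_k\p_k+\ve^{-2}n(n+x),\\
\cL_m&=\sum_{k\ge1}kT_k\p_{k+m}+(2n+x)\p_m+\ve^2\sum_{k=1}^{m-1}\p_k\p_{m-k},\qquad m\ge1.
\end{aligned}
\end{equation}
Let $\Phi_m$ be the coefficient of $\ve^{-2}$ in $e^{-f/\ve^2}\cL_me^{f/\ve^2}$. It is a quadratic form in the $t^I$ and $f_I$ with constant coefficients. The flows
\begin{equation}\label{sm}
\frac{\p f}{\p s_m}=\Phi_m,\qquad\frac{\p f_I}{\p s_m}=\p_I\Phi_m,\qquad
\frac{\p v^\al}{\p s_m}=\sum_\beta\eta^{\al\beta}\p_x\frac{\p\Phi_m}{\p t^{\beta,0}}
\end{equation}
commute with the $\p_J$. Applied to $f_I$, this commutativity says that
\begin{equation}\label{comm}
\p_I\p_J\Phi_m=\sum_\al\frac{\p\Omega_{I,J}}{\p v^\al}\frac{\p v^\al}{\p s_m}.
\end{equation}

\medskip\noindent\textbf{(d) The topological deformation.}
Its tau function is
\[
\log\tau=\ve^{-2}f+\Delta\cF,\qquad\Delta\cF=\sum_{k\ge1}\ve^{k-2}\cF_k,
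\]
where each $\cF_k$ is a function of finitely many jets and
\begin{equation}\label{lin}
\frac{\p\tau}{\p s_m}=\cL_m\tau,\qquad m\ge-1.
\end{equation}
By \cite[Sect.~3]{LQWZ}, the $\cF_k$ exist and are unique up to constants. Condition \eqref{lin} is equivalent to the loop equation, whose polar parts at $u_\pm$ form a triangular linear system for the gradient of $\cF_k$. The diagonal entries are nonzero multiples of powers of $u_{\pm,x}$, the right-hand side is built from derivatives of the $\cF_j$ with $j<k$, and the system is homogeneous in the differential degree. Thus the derivative of $\cF_k$ with respect to $\p_x^rv^\al$ lies in $\cA_{k-2-r}$.

\medskip
It follows that $\ve^2\p_I\p_J\log\tau\in\cB$. The functions \eqref{PQ} also lie in $\cB$, their $\ve^k$-coefficients lie in $\cA_k$, and
\begin{equation}\label{lead}
P=b-a+O(\ve),\qquad Q=b+O(\ve).
\end{equation}
So the Main Theorem is a family of identities in $\cB$. Their coefficients continue analytically to the connected complex domain $ab(a-b)\ne0$, and nothing is lost by working over $U$.

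We now sum the flows $\p_k$ and $\p_x$ into one derivation. For $\la$ in the domain $\mathbb P^1\setminus[u_-,u_+]$, which contains $0$ and $\infty$, define $z(\la)$ by
\[
\la=a+b+\sqrt{ab}\,(z+z^{-1}),\qquad|z|>1.
\]
Then $z(0)=-\sqrt{b/a}$. Put
\[
\Omega(\la,\mu)=-\log\Bigl(1-\frac1{z(\la)z(\mu)}\Bigr),\qquad
\xi_\pm(\la)=\frac{z(0)\mp1}{z(\la)\mp1}.
\]
Let $D_\la$ be the derivation of the jets that commutes with $\p_x$ and satisfies $D_\la u_\pm=\xi_\pm(\la)u_{\pm,x}$.

\begin{lem}\label{gen}
The Taylor expansions of $D_\la$ are
\begin{equation}\label{D}
D_\la=-\sum_{k\ge1}\frac{\la^{-k}}k\p_k\quad(\la\to\infty),\qquad
D_\la=\p_x-\sum_{k\ge1}\frac{\la^k}k\p_{-k}\quad(\la\to0).
\end{equation}
After adding to $f$ a quadratic form in the $T_k$ which has constant coefficients and vanishes on $\Sigma$, we have $D_\la D_\mu f=\Omega(\la,\mu)$ in all four expansions $\la,\mu\to0,\infty$.
\end{lem}

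\begin{proof}
Put $\theta(\la)=\Omega(\la,0)$, $y=\la-a-b$ and $R=\sqrt{ab}\,(z-z^{-1})$, so that $R^2=y^2-4ab$. Differentiation gives
\begin{gather*}
\theta_{v^1}=-\frac1R,\qquad\theta_{v^2}=\frac12-\frac y{2R},\qquad
\p_\la\theta_{v^1}=\frac y{R^3},\qquad\p_\la\theta_{v^2}=\frac{2ab}{R^3},\\
\theta_{v^1v^1}=-\frac{y+2b}{R^3},\qquad
\theta_{v^1v^2}=-\frac{b(y+2a)}{R^3},\qquad
\theta_{v^2v^2}=-\frac{ab(y+2b)}{R^3}.
\end{gather*}
By \eqref{mult}, these formulae say that $\nabla_X\nabla\theta=-X\cdot\nabla\p_\la\theta$. Moreover $\theta$ is homogeneous of degree zero in $(a,b,\la)$, $\theta(0)=\varphi$, and $\theta=-a/\la+O(\la^{-2})$ at infinity. By the uniqueness in (a),
\begin{equation}\label{theta}
\theta(\la)=-\sum_{k\ge0}\frac{k!\,\theta_{2,k}}{\la^{k+1}}\quad(\la\to\infty),\qquad
\theta(\la)=\sum_{k\ge0}\frac{(-\la)^k}{k!}\theta_{0,-k}\quad(\la\to0).
\end{equation}
Next, $a+b=(u_++u_-)/2$ and $\sqrt{ab}=(u_+-u_-)/4$ give
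\[
\p_\pm\log z=\mp\frac1{4\sqrt{ab}}\,\frac{z\pm1}{z\mp1},\qquad
\p_\pm\Omega(\la,\mu)=\pm\frac1{2\sqrt{ab}\,(z(\la)\mp1)(z(\mu)\mp1)}.
\]
Hence $\p_\pm\theta(\la)=\xi_\pm(\la)\p_\pm\varphi$ and $\p_\pm\Omega(\la,\mu)=\xi_\pm(\la)\xi_\pm(\mu)\p_\pm\varphi$. Comparing with \eqref{can} and \eqref{theta}, we obtain \eqref{D}, and we see that the coefficients of $\Omega(\la,\mu)-D_\la D_\mu f$ are constants. Those that involve $\p_x$ vanish because $\Omega_{0,0;I}=\theta_I$. Those of the expansion at $(\infty,\infty)$ vanish by homogeneity. The others are removed by a quadratic form of the stated kind.
\end{proof}

This change of $f$ affects neither $P,Q$ nor the restriction of $\tau$ to $\Sigma$. We assume from now on that it has been made.

\begin{lem}\label{poles}
Fix a jet over $U$ with $u_{+,x}u_{-,x}\ne0$. As $\la\to u_\pm$ we have
\[
D_\la u_\pm^{(r)}\sim c_{\pm,r}\,u_{\pm,x}^{r+1}(\la-u_\pm)^{-r-1/2},\qquad
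D_\la u_\mp^{(r)}=O\bigl(|\la-u_\pm|^{-r}\bigr),
\]
with $c_{\pm,r}\ne0$. Consequently the functions $\la\mapsto D_\la u_\pm^{(r)}$, $r\ge0$, are linearly independent.
\end{lem}

\begin{proof}
We have $D_\la u_\pm^{(r)}=\p_x^r(\xi_\pm u_{\pm,x})$ and
\[
\xi_\pm(\la)=\frac{\sigma_\pm(\la)-1}{\sigma_\pm(0)-1},\qquad
\sigma_\pm(\la)=\frac{z\pm1}{z\mp1}=\Bigl(\frac{\la-u_\mp}{\la-u_\pm}\Bigr)^{1/2}.
\]
The estimates follow by differentiation. In a nontrivial linear combination, a term with the largest $r$ has a singularity that no other term can cancel.
\end{proof}

\section{The Laguerre solution}

In this section the times lie in $\Sigma$. We take $x,n>0$ and $T_k=\tilde T_k-\delta_{k,1}$, where the $\tilde T_k$ are formal variables. Consider the hodograph equation \cite{Dub}
\begin{equation}\label{hod}
\sum_It^I\nabla\theta_I(v)=0.
\end{equation}
At $\tilde T=0$ it describes the critical point of $x\varphi+nv^2-v^1$, which is
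\[
a=n,\qquad b=n+x.
\]
The Hessian determinant there equals $-b/x\ne0$. So \eqref{hod} has a unique solution $v$ that is a power series in $\tilde T$ with this constant term. At $\tilde T=0$ we have $u_{\pm,x}=1\pm\sqrt{a/b}\ne0$, so the elements of $\cA$ can be evaluated on $v$.

By \eqref{rec}, the derivative of the left-hand side of \eqref{hod} with respect to $v$ is multiplication by a vector $Y$. Differentiating \eqref{hod} along $\Sigma$ gives $Y\cdot\p_Jv=-\nabla\theta_J$, and in particular $Y\cdot v_x=-e$. Hence $\p_Jv=\nabla\theta_J\cdot v_x$. From (b) and \eqref{hod} we also get
\begin{equation}\label{dOmega}
\sum_It^I\nabla\Omega_{I,J}=0.
\end{equation}
Therefore $v$, $f=\frac12\sum t^It^J\Omega_{I,J}$ and $f_I=\sum t^J\Omega_{I,J}$ solve the tau cover along $\Sigma$. We call this the \emph{Laguerre solution}. For its tau function put
\[
Z=\tau\big/\tau|_{\tilde T=0},
\]
a power series in $\tilde T$ whose coefficients are Laurent series in $\ve$.

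\begin{pro}\label{LUE}
The coefficients of $Z$ are polynomials in $x,n,\ve^{\pm1}$. If $x,\ve>0$ and $n=N\ve$ with $N$ a positive integer, then $Z=H_N/H_N|_{\tilde T=0}$, where
\[
H_N=\int_{\mathbb R_+^N}\prod_{i<j}(y_i-y_j)^2\prod_{i=1}^Nw(y_i)\,dy_i,\qquad
w(y)=y^{x/\ve}\exp\Bigl(\frac1\ve\sum_{k\ge1}T_ky^k\Bigr).
\]
The integral is taken termwise in $\tilde T$.
\end{pro}

\begin{proof}
Let $m\ge0$. The operator $\sum t^I\p_I$ annihilates $v$ by \eqref{hod}. Thus $f_I$ is homogeneous of degree one in the times, and $\Phi_m$ is homogeneous of degree two. By Euler's identity, \eqref{comm} and \eqref{dOmega},
\[
2\Phi_m=\sum_{I,J}t^It^J\p_I\p_J\Phi_m=\sum_{I,J,\al}t^It^J\frac{\p\Omega_{I,J}}{\p v^\al}\frac{\p v^\al}{\p s_m}=0.
\]
These are the genus zero Virasoro constraints, cf.\ \cite{DZ99}. They hold identically in $x$, $n$ and $\tilde T$. So by \eqref{sm} the flow $\p/\p s_m$ of $f$ and of all the jets vanishes on the Laguerre solution, and \eqref{lin} gives $\cL_m\tau=0$. The operators \eqref{vir} contain no derivatives in $x$ or $n$, so $\cL_mZ=0$.

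Give $\tilde T_k$ the weight $k$, and let $Z_d$ be the part of $Z$ of weight $d$. We have $\cL_m=-\p_{m+1}+\cL_m'$, where $\cL'_m$ lowers the weight by $m$. Hence
\[
Z_0=1,\qquad d\,Z_d=\sum_{m\ge0}(m+1)\tilde T_{m+1}\cL_m'Z_{d-1}.
\]
This proves the first assertion, and shows that the constraints have only one solution with constant term $1$.

It remains to check that $\cL_mH_N=0$. Put $p_k=\sum_iy_i^k$. The operator $\sum_i\p_{y_i}\circ y_i^{m+1}$ multiplies the integrand of $H_N$ by
\[
\sum_{k=0}^mp_kp_{m-k}+\frac x\ve\,p_m+\frac1\ve\sum_{k\ge1}kT_kp_{k+m},
\]
and the resulting integral is zero. Since $p_0=n/\ve$ and $\ve\p_k$ inserts $p_k$ for $k\ge1$, this integral is $\cL_mH_N$.
\end{proof}

\begin{lem}\label{generic}
An element $h\in\cA$ that vanishes on the Laguerre solution is zero.
\end{lem}

\begin{proof}
Suppose that $h$ depends on the jets of order at most $r_0$, and fix $x,n$. Consider at $\tilde T=0$ the matrix $\bigl(\p_ku_\pm^{(r)}\bigr)$, with $2r_0+2$ rows indexed by $(\pm,r)$ and columns indexed by $k\ge1$. By \eqref{D} and analytic continuation, a linear relation among its rows would be one among the functions $D_\la u_\pm^{(r)}$. So by Lemma~\ref{poles} it has a nonzero minor of order $2r_0+2$. Keep the corresponding variables $\tilde T_k$ and set the others to zero. They are formal coordinates on the space of $r_0$-jets, so the Taylor series of $h$ at one point vanishes. As the coefficients of $h$ are analytic and $U$ is connected, $h=0$.
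\end{proof}

\section{Two identities for the tau function}

We return to independent variables. Put $S_\la=e^{\ve D_\la}$, so that $S_0=\Lambda$, and define
\[
G(\la,\mu)=\frac{S_\la-1}{\ve D_\la}\,\frac{S_\mu-1}{\ve D_\mu}\bigl(\Omega(\la,\mu)+\ve^2D_\la D_\mu\Delta\cF\bigr).
\]
Here the fractions are power series in $\ve D_\la$ and $\ve D_\mu$. At a fixed jet, each coefficient of $\ve$ in $G$ is holomorphic for $\la,\mu\in\mathbb P^1\setminus[u_-,u_+]$. Define $A(\la)$ and $C$ by the expansions at infinity
\[
G(\la,\mu)=-A(\la)\mu^{-1}+O(\mu^{-2}),\qquad A(\la)=-C\la^{-1}+O(\la^{-2}).
\]
By Lemma~\ref{gen}, in every expansion at $0$ or $\infty$ we have
\begin{equation}\label{GAC}
G=(S_\la-1)(S_\mu-1)\log\tau,\qquad A(\la)=\ve(S_\la-1)\p_1\log\tau,\qquad C=\ve^2\p_1^2\log\tau.
\end{equation}
In particular, \eqref{PQ} reads
\begin{equation}\label{at0}
A(0)=Q-P,\qquad\Lambda^{-1}G(0,0)=\log Q-\log P.
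\end{equation}

\begin{theorem}\label{two}
For all $\la,\mu\in\mathbb C\setminus[u_-,u_+]$,
\begin{align}
(\la-\mu)\bigl(e^{G(\la,\mu)}-1\bigr)&=A(\la)-A(\mu),\label{I}\\
A(\mu)\,S_\mu A(\la)&=(S_\mu C)\bigl(1-e^{-G(\la,\mu)}\bigr).\label{II}
\end{align}
\end{theorem}

\begin{proof}
At each order in $\ve$ both sides are holomorphic, so it suffices to compare the expansions at $\la=\mu=\infty$. By \eqref{GAC}, their coefficients are polynomials in $\ve$ and in the functions $\ve^2\p_j\p_k\log\tau$ and their derivatives along the $T_l$, where $j,k,l\ge1$. These coefficients lie in $\cB$, so by Lemma~\ref{generic} we may evaluate them on the Laguerre solution. By Proposition~\ref{LUE} they then become series in $\tilde T$ whose coefficients are polynomials in $x,n,\ve^{\pm1}$. It is therefore enough to treat the case $x,\ve>0$, $n=N\ve$, in which $\tau$ may be replaced by $H_N$.

Now $S_\mu$ is the substitution $T_k\mapsto T_k-\ve\mu^{-k}/k$, and
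\[
S_\mu w=(1-y/\mu)\,w,\qquad\ve\p_1w=yw.
\]
Call a polynomial $q$ \emph{$d$-orthogonal} for $w$ if $\int_0^\infty q(y)y^jw(y)\,dy=0$ for $0\le j<d$. The Hankel determinants of $w$ and of $S_\mu w$ have positive constant terms, so they are invertible. Hence, for either weight, a $d$-orthogonal polynomial of degree at most $d$ is determined by its coefficient of degree $d$. By Heine's formula \cite[Sect.~2.2]{Szego}, the monic $N$-orthogonal polynomial of degree $N$ for $w$ is
\[
\pi(\la)=\la^N\frac{S_\la H_N}{H_N}=\la^N-\ve(\p_1\log H_N)\la^{N-1}+\cdots.
\]
Thus $e^{G}=S_\mu\pi/\pi$ and $A(\la)=\ve\p_1\pi/\pi$.

Applying $S_\mu$ and $\ve\p_1$ to the orthogonality relations of $\pi$, we see that $(\la-\mu)S_\mu\pi$ and $\la\pi+\ve\p_1\pi$ are $N$-orthogonal for $w$. Both are monic of degree $N+1$, so they differ by a multiple of $\pi$. Hence
\[
(\la-\mu)e^{G}=\la+A(\la)+c
\]
with $c$ independent of $\la$. Letting $\la\to\infty$ gives $c=-\mu-A(\mu)$, which is \eqref{I}.

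Since $\la\pi$ is $(N-1)$-orthogonal for $w$, so is $\ve\p_1\pi$. Therefore $\ve\p_1S_\mu\pi$ is $(N-1)$-orthogonal for $S_\mu w=(1-y/\mu)w$. The same is true of $S_\mu\pi-\pi$. Both polynomials have degree at most $N-1$, and their coefficients of $\la^{N-1}$ are $-S_\mu C$ and $-A(\mu)$ respectively. Hence
\[
A(\mu)\,\ve\p_1S_\mu\pi=(S_\mu C)(S_\mu\pi-\pi).
\]
Division by $S_\mu\pi$ gives \eqref{II}.
\end{proof}

\section{The Lax equations}

Consider the wave function
\[
\psi=\la^{x/\ve}\exp\Bigl(\frac1\ve\sum_{k\ne0}T_k\la^k\Bigr)\frac{S_\la\tau}{\tau}.
\]
We write $\psi_\infty$ or $\psi_0$ according as $S_\la$ is expanded at $\infty$ or at $0$; a formula for $\psi$ holds for both. We treat $\psi_\infty$ and $\psi_0$ as formal generators of the modules $\cB((\la^{-1}))\psi_\infty$ and $\cB((\la))\psi_0$. By \eqref{GAC}, $\Lambda$ and $\ve\p_k$ act on these modules by
\[
\Lambda\psi=\rho(\la)\psi,\quad\text{where }\rho(\la)=\la e^{G(\la,0)},\qquad
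\ve\p_k\psi=\bigl(\la^k+\ve\p_k(S_\la-1)\log\tau\bigr)\psi .
\]
In particular, for $k\ge1$,
\begin{equation}\label{asy}
\ve\p_k\psi_\infty=\bigl(\la^k+O(\la^{-1})\bigr)\psi_\infty,\qquad
\ve\p_{-k}\psi_0=\bigl(\la^{-k}+O(1)\bigr)\psi_0.
\end{equation}

Near both $\infty$ and $0$, the function $\rho(\la)/\la$ is a power series with invertible constant term. Hence an operator $X=\sum_{j\le j_0}X_j\Lambda^j$ with $X_j\in\cB$ acts on the first module, and the highest power of $\la$ in $X\psi_\infty/\psi_\infty$ equals the highest power of $\Lambda$ in $X$. Likewise $X=\sum_{j\ge j_0}X_j\Lambda^j$ acts on the second module, and the lowest powers agree.

Identity \eqref{I} at $\mu=0$, together with \eqref{at0}, gives
\begin{equation}\label{rho}
\rho(\la)=\la+A(\la)-Q+P.
\end{equation}
So \eqref{I} can be written as
\begin{equation}\label{fay}
(\la-\mu)e^{G(\la,\mu)}=\rho(\la)-\rho(\mu).
\end{equation}
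Below, $h^-$ stands for $\Lambda^{-1}h$.

\begin{lem}\label{spec}
We have $L\psi_\infty=\la\psi_\infty$ and $M\psi_0=\la^{-1}\psi_0$.
\end{lem}

\begin{proof}
Put $\mu=0$ in \eqref{II} and apply $\Lambda^{-1}$. The element $A(0)=Q-P$ is invertible by \eqref{lead}, so
\[
A(\la)=K\Bigl(1-\frac\la{\rho(\la)^-}\Bigr),\qquad K=\frac{C}{A(0)^-}.
\]
By \eqref{at0}, at $\la=0$ this reads $Q-P=K(1-P/Q)$. Thus $K=Q$, and \eqref{rho} becomes $\rho-P=\la(1-Q/\rho^-)$. Since $\Lambda^{-1}\psi=\psi/\rho^-$, we obtain
\[
(\Lambda-P)\psi=\la(1-Q\Lambda^{-1})\psi.
\]
Now apply $(1-Q\Lambda^{-1})^{-1}$ in the case of $\psi_\infty$, and $(\Lambda-P)^{-1}$ in the case of $\psi_0$.
\end{proof}

\begin{lem}\label{evol}
For $k\ge1$ we have $\ve\p_k\psi=(L^k)_+\psi$ and $\ve\p_{-k}\psi=(M^k)_-\psi$.
\end{lem}

\begin{proof}
By \eqref{D} and \eqref{GAC}, $S_\mu\psi$ equals $(1-\la/\mu)e^G\psi$ in the expansion at $\mu=\infty$, and $(\la-\mu)e^G\psi$ in the expansion at $\mu=0$. We use \eqref{fay}, and in the second case we also apply $\Lambda^{-1}$. This gives
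\begin{align}
\exp\Bigl(-\sum_{k\ge1}\frac{\mu^{-k}}k\,\ve\p_k\Bigr)\psi&=\mu^{-1}\bigl(\rho(\mu)-\Lambda\bigr)\psi,\label{pos}\\
\exp\Bigl(-\sum_{k\ge1}\frac{\mu^{k}}k\,\ve\p_{-k}\Bigr)\psi&=\bigl(1-\rho(\mu)^-\Lambda^{-1}\bigr)\psi.\label{neg}
\end{align}
The coefficient of $\mu^{-k}$ on the left of \eqref{pos} is $-\ve\p_k\psi/k$ plus a polynomial in $\ve\p_1,\dots,\ve\p_{k-1}$, without constant term, applied to $\psi$. If $\ve\p_j\psi=B_j\psi$, then $\ve\p_j(X\psi)=(\ve\p_jX+XB_j)\psi$ for any difference operator $X$. So by induction
\[
\ve\p_k\psi=B_k\psi,\qquad B_k\in\cB[\Lambda].
\]
In the same way \eqref{neg} gives
\[
\ve\p_{-k}\psi=B_{-k}\psi,\qquad B_{-k}\in\cB[\Lambda^{-1}]\Lambda^{-1}.
\]
The recursions are the same for $\psi_\infty$ and $\psi_0$, and hence so are the operators $B_{\pm k}$.

By \eqref{asy} and Lemma~\ref{spec}, $(B_k-L^k)\psi_\infty=O(\la^{-1})\psi_\infty$. So $B_k-L^k$ contains only negative powers of $\Lambda$, that is, $B_k=(L^k)_+$. Similarly $(B_{-k}-M^k)\psi_0=O(1)\psi_0$. So $B_{-k}-M^k$ contains no negative powers of $\Lambda$, that is, $B_{-k}=(M^k)_-$.
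\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $k\ne0$, apply $\ve\p_k$ to $L\psi_\infty=\la\psi_\infty$. By Lemma~\ref{evol} we get $(\ve\p_kL-[B_k,L])\psi_\infty=0$, and therefore $\ve\p_kL=[B_k,L]$. These are the equations \eqref{lax}, because for $k\ge0$
\[
\frac\p{\p t^{2,k}}=\frac{\p_{k+1}}{(k+1)!},\qquad\frac\p{\p t^{0,-k-1}}=(-1)^kk!\,\p_{-k-1}.\qedhere
\]
\end{proof}

The extended AL hierarchy of \cite{LWZ} has one flow for each index $I$, including the logarithmic ones. Its flows are defined as bihamiltonian deformations of the flows $\p_I$, whose existence is guaranteed by \cite{DLZ}. By construction they satisfy the hypotheses of the next corollary. So the whole extended AL hierarchy coincides with the topological deformation.

\begin{cor}
Let $X$ be an evolutionary vector field in $P,Q$ whose $\ve^j$-coefficient is a differential polynomial of degree $j+1$ for every $j\ge0$. Suppose that $X$ commutes with the positive flows in \eqref{lax}, and that its leading term is the flow $\p_I$ of the Principal Hierarchy for $(P,Q)=(b-a,b)$. Then $X$ is the $t^I$-flow of the topological deformation.
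\end{cor}

\begin{proof}
Use the invertible substitution \eqref{lead} to write $X$ in the jets of $v$. It becomes $\sum_j\ve^jX_j$, with $X_0=\p_I$ and $X_ju_\pm\in\cA_{j+1}$. By the Main Theorem, the positive flows become multiples of the $\p_k$, $k\ge1$, which do not contain $\ve$. So each $X_j$ commutes with these flows, and hence with $D_\la$. For $h_\pm=X_ju_\pm$ this means
\[
D_\la h_+=\xi_+\,\p_xh_++u_{+,x}\bigl(h_+\p_+\xi_++h_-\p_-\xi_+\bigr).
\]
The right-hand side is $O(|\la-u_+|^{-3/2})$ at $u_+$ and $O(|\la-u_-|^{-1/2})$ at $u_-$. By Lemma~\ref{poles}, $h_+$ can then depend only on $u_+$, $u_-$ and $u_{+,x}$. Comparing the coefficients of $(\la-u_+)^{-3/2}$, we find $u_{+,x}\,\p h_+/\p u_{+,x}=h_+$. As $h_+$ has degree $j+1$, it vanishes for $j\ge1$. The same argument applies to $h_-$, so $X=\p_I$.
\end{proof}

\section{Conclusion}

We have derived the Lax equations of the AL hierarchy directly from the linearization of the Virasoro symmetries of $\MAL$. The Laguerre ensemble enters only as one generic solution, in which $t^{1,0}/\ve$ is the size of the matrix and $x/\ve$ is the exponent of the weight. Only the positive times of the ensemble are needed, because the translation in $x$ and the negative flows are the Taylor coefficients of $D_\la$ at $\la=0$.

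The logarithmic flows are identified here through their commutativity with the positive ones. The argument does not produce a Lax representation for them, which is a question raised in \cite{LWZ}.

\end{document}
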